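# Model-free inference after using multiple splits for model selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** An analyst runs $K$ arbitrary, adaptively chosen algorithms, each on a new random subsample containing a fraction $\rho$ of $n$ observations, and then chooses a parameter. Once $K$ exceeds a multiple of $\log n$, no observation is left unused. We show that the full-sample estimate plus the *sum* of the $K$ held-out corrections is nevertheless asymptotically Gaussian, conditionally on everything the analyst saw. Its variance is the classical one multiplied by $1+K\rho/(1-\rho)$. For bounded targets, the only requirement is that the entropy $H$ of the answers satisfy $H+K=o(\sqrt{nK})$. A second bound holds for each individual outcome, including rare ones.

We also show that this variance factor is asymptotically minimax. For $K\gtrsim\log n$ and $K\lesssim H\le n$, the minimax length of a confidence interval has order $\sqrt{K/n}+H/n$, so the entropy condition is sharp. The pivot has a closed form and needs no sampling, no reruns and no knowledge of the selection algorithms.

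## 1. Introduction

The conditional approach to inference after model selection bases each test on the law of the data given the outcome of selection (Fithian, Sun and Taylor, 2014; Lee et al., 2016). Tian and Taylor (2018) and Markovic and Taylor (2016) developed it for an analyst who makes several randomized queries. Suppose that the $k$-th query sees the data $X$ only through a random subsample $X_{S_k}$. Conditioning on the answers $M=m$ then multiplies the joint law of the data and the splits by the selective likelihood ratio

$$
\frac{s_1(X_{S_1})\cdots s_K(X_{S_K})}{\mathbb P(M=m)},\tag{1}
$$

where $s_k$ is the probability that query $k$ returns its observed answer. Stability selection (Meinshausen and Bühlmann, 2010) has this form, as does trying several training sets and keeping a preferred result. We ask what inference is possible under (1) when neither the distribution of the data nor the functions $s_k$ are known.

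For $K=1$, data splitting is an answer. Kuchibhotla et al. (2018) point out that it loses its validity as soon as several splits have been inspected. Markovic and Taylor (2016, Section 9.2) propose to treat $K$ splits as $K$ independent Gaussian randomizations and to sample from the resulting density. Their limit theorems concern affine selection based on a statistic of fixed dimension, with independent additive noise. Panigrahi (2023) proves limit theorems for carving after one split. Markovic, Taylor and Taylor (2019) and Liu, Markovic-Voronov and Taylor (2022) allow black-box algorithms, but rerun them and assume that they act through asymptotically Gaussian statistics. Multi-split methods aggregate inferences made separately within each split (Meinshausen, Meier and Bühlmann, 2009; Schultheiss, Renaux and Bühlmann, 2021; Fava, 2025). Here one target is chosen from the results of all splits.

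Two general devices apply to (1). The first uses only the observations that no query touched. With half-samples, this multiplies the variance by $2^K$. The second bounds the selection bias by description length or mutual information (Dwork et al., 2015; Russo and Zou, 2016). It gives conservative intervals of length of order $\sqrt{H/n}$, where $H$ is the entropy of $M$. Blanc (2023), whose model of subsampling queries we adopt, bounds the mutual information by a constant times $\sum_k\rho_kr_k$ when query $k$ sees a fraction $\rho_k$ of the data and has $r_k$ possible answers. These bounds give no limit law. For queries that ask for means, Gribelyuk et al. (2026) obtain nearly optimal unconditional accuracy with a specially designed mechanism that reweights the sample.

### 1.1. Contributions of this paper

Let $\hat\theta$ be the full-sample estimate of the selected parameter, and let $\hat\theta_{(k)}$ be the estimate from the observations outside $S_k$. We study

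$$
\tilde\theta=\hat\theta+\sum_{k=1}^K\big(\hat\theta_{(k)}-\hat\theta\big).\tag{2}
$$

The theoretical results are the following.

**(T1) Selective CLT for arbitrary queries.** Given the answers, $\tilde\theta$ is asymptotically Gaussian with variance factor $V=1+\sum_k\rho_k/(1-\rho_k)$, provided $H+K=o(\sqrt{nK})$. For half-samples, the factors $2^K$ and $H$ of the two devices above are replaced by $K+1$. Nothing is assumed about the dimension of the data or the shape of the selection event.

**(T2) Rare selection events.** For $K=o(n)$, the same limit holds uniformly over all individual outcomes of probability $\exp\{-o(\sqrt{n/K})\}$.

**(T3) Optimality.** The factor $V$ is asymptotically minimax for $K\ll H\ll\sqrt{nK}$, even if only unconditional coverage is required. For $K\gtrsim\log n$ and $K\lesssim H\le n$, the minimax length has order $\sqrt{K/n}+H/n$, with no logarithmic gap.

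These results give closed-form intervals in two common situations.

**(A1) Stability selection.** Any variable selection algorithm is run on many subsamples or bootstrap samples, and a small model is chosen from the results.

**(A2) Choosing among splits.** The analyst tries several splits, possibly changing the algorithm along the way, and then decides what to report.

In an exactly Gaussian model, (2) is the linear statistic orthogonal to all the randomized views. Such orthogonalization underlies Rasines and Young (2023), Leiner et al. (2025) and Perry, Panigrahi and Witten (2026). Without Gaussian structure, orthogonality does not give independence. Our results determine when it does so asymptotically.

### 1.2. Outline

Section 2 explains the estimator for half-samples, and Section 3 gives the general setup. Section 4 states the selective CLTs and applies them to regression. Section 5 states the minimax results. All proofs are in the supplement.

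## 2. Simple example: inference for a mean after two splits

Two algorithms are run on independent random halves $S_1,S_2$ of an i.i.d. sample from $P$. Based on their outputs, the analyst picks a function $f$ and wants an interval for its mean $Pf$. The estimator (2) equals $n^{-1}\sum_jw_jf(X_j)$, with the following weights.

| Observation $j$ lies in | neither half | exactly one half | both halves |
|---|---|---|---|
| weight $w_j$ in (2) | $3$ | $1$ | $-1$ |
| weight using untouched data only | $4$ | $0$ | $0$ |

The first row has mean square $3$ and the second has mean square $4$. With $K$ halves these numbers become $K+1$ and $2^K$.

Among the observations in $S_1$, about half have weight $1$ and half have weight $-1$. The first algorithm does not know which are which, so whatever it overfits cancels in the weighted sum. The same is true of the second algorithm. Averaging the held-out estimates does not have this effect, since their average approaches the naive $\hat\theta$ as $K$ grows.

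The cancellation is only approximate. If both algorithms print their inputs, the analyst learns the weights and can choose $f$ to correlate with them. Some limit on the output is therefore necessary. We will see that the remaining bias comes from interactions between queries. It is of order at most $H/n$ on average, whereas the bias of $\hat\theta$ can be of order $\sqrt{H/n}$.

## 3. General setup of inference after multiple splits

Let $X=(X_1,\dots,X_n)$ be i.i.d. from a distribution $P$ on any measurable space. Let $S_1,\dots,S_K$ be independent of each other and of $X$, with $S_k$ uniform among the subsets of $[n]=\{1,\dots,n\}$ of size $n_k=\rho_kn$. Throughout, for a fixed $\rho_0>0$,

$$
\rho_0\le\rho_k\le1-\rho_0,\qquad 1\le K\le n.\tag{Sp}
$$

At step $k$ the analyst chooses a query based on $M_1,\dots,M_{k-1}$. A query is any measurable, possibly randomized, function of the unordered subsample $X_{S_k}$ with a countable range. Its value is $M_k$. The analyst learns about $X$ and the splits only through these answers. We call $M=(M_1,\dots,M_K)$ the *transcript* and put

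$$
\ell(m)=-\log\mathbb P(M=m),\qquad H=\mathbb E\,\ell(M).
$$

The analyst may know $P$ and may use an independent private seed. In the latter case we condition on the seed throughout, and $H$ is the entropy of $M$ given the seed.

After seeing $M=m$, the analyst chooses a real function $f_m$. The target is $\theta_m=Pf_m$, and $\sigma_m^2=\operatorname{Var}_P(f_m)$. In (2), $\hat\theta$ and $\hat\theta_{(k)}$ are the averages of $f_M(X_j)$ over $[n]$ and over $[n]\setminus S_k$. Equivalently,

$$
\tilde\theta=\frac1n\sum_{j=1}^nw_jf_M(X_j),\qquad w_j=1+\sum_{k=1}^K\varepsilon_{kj},\qquad \varepsilon_{kj}=\frac{\mathbf 1\{j\notin S_k\}}{1-\rho_k}-1.
$$

The weights sum to $n$, and

$$
\mathbb Ew_j^2=V:=1+\sum_{k=1}^K\frac{\rho_k}{1-\rho_k}\asymp K.
$$

Let $\hat\sigma^2$ be the ordinary empirical variance of $f_M$ on the full sample. Our pivot is

$$
T=\frac{\sqrt n\,(\tilde\theta-\theta_M)}{\hat\sigma\sqrt V},
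$$

with $T=0$ if $\hat\sigma=0$. It gives the interval $\tilde\theta\pm z_{1-\alpha/2}\,\hat\sigma\sqrt{V/n}$. We measure its conditional error by

$$
e(m)=\sup_{x\in\mathbb R}\big|\mathbb P(T\le x\mid M=m)-\Phi(x)\big|.
$$

Given $M=m$, the coverage of the interval is within $2e(m)$ of $1-\alpha$, apart from the event $\hat\sigma=0$. The probability of that event obeys the same bounds as those stated for $e(m)$ below.

**Remark (bootstrap samples).** Given its size, the set of distinct indices in a bootstrap sample is uniform, and the multiplicities can be drawn inside the query. Queries on bootstrap samples are therefore covered by conditioning on these sizes, with $\rho_k\approx1-e^{-1}$. Then $\hat\theta_{(k)}$ is the out-of-bag mean.

## 4. Selective CLT

We make one assumption on the target. For some constant $L$ and all $m$,

$$
\sigma_m>0,\qquad |f_m-\theta_m|\le L\sigma_m.\tag{Bd}
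$$

Unless stated otherwise, $C$ and $c$ denote positive constants that depend only on $\rho_0$ and $L$.

### 4.1. Selective CLT for arbitrary queries

**Theorem 1.** *Under (Sp) and (Bd), for every $P$ and every analyst,*

$$
\mathbb E\,e(M)\le C\left(\frac{H+K}{\sqrt{nK}}\right)^{1/2}.
$$

Thus, if $H+K=o(\sqrt{nK})$, the pivot is asymptotically standard Gaussian given the transcript, outside a set of transcripts of vanishing probability. Theorem 5 shows that this condition on $H$ cannot be weakened when $K\gtrsim\log n$.

### 4.2. Selective CLT for rare selection events

The next bound has no exceptional set.

**Theorem 2.** *Under (Sp) and (Bd), for every $P$, every analyst and every transcript $m$ of positive probability,*

$$
e(m)\le C\left((1+\ell(m))\sqrt{K/n}\right)^{1/2}.
$$

The proof uses only the product form (1). Hence the number and the sizes of the splits may also be chosen from earlier answers, with $K$ and $V$ evaluated at $m$.

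Coarser conditioning is covered as well. Suppose $M$ takes at most $e^B$ values, and let $\mathcal E$ be an event determined by $M$, such as the selection of a given model. Then $\mathbb E[\ell(M)\mid\mathcal E]\le B+\log(1/\mathbb P(\mathcal E))$. By Jensen's inequality, Theorem 2 holds given $\mathcal E$ with this quantity in place of $\ell(m)$.

Both theorems follow from one estimate on the conditional characteristic function.

**Proposition 3.** *Under (Sp), there are numbers $\Delta(m)\ge(\ell(m)+K)/\sqrt{nK}$ satisfying*

$$
\mathbb E\Delta(M)\le C\,\frac{H+K}{\sqrt{nK}},\qquad \Delta(m)\le C(1+\ell(m))\sqrt{K/n},\tag{3}
$$

*with the following property. Let $Pf=0$, $|f|\le L$ and $\sigma^2=Pf^2$. Put $Z=(nV)^{-1/2}\sum_jw_jf(X_j)$ and $\psi(t)=\mathbb E[e^{itZ}\mid M=m]$. Then*

$$
|\psi'(t)+\sigma^2t\psi(t)|\le C(1+t^2)\Delta(m),\qquad |t|\le\sqrt n.\tag{4}
$$

The proof compares $w_j$ with the product $\prod_k(1+\varepsilon_{kj})$. This product is supported on the untouched observations, so it has no selection bias, but its variance is exponential in $K$. The weight $w_j$ is its linear part. We show that the higher-order terms have small conditional expectations, because a transcript carries little information about the membership of a typical observation.

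### 4.3. LASSO with random design

Smooth functions of means are handled by the delta method. Fix $d$ and $b$. Let $f_m$ take values in $[-b,b]^d$, and let the target be $g_m(Pf_m)$. Assume the following for all $m$.

- The first and second derivatives of $g_m$ are bounded by $b$ on the ball of radius $1/b$ around $Pf_m$.
- The variance of $\nabla g_m(Pf_m)^\top f_m$ under $P$ is at least $1/b$.

Let $\hat\mu$ and $\tilde\mu$ be the ordinary and weighted sample means of $f_M$. Let $\hat\sigma^2$ be the empirical variance of $\nabla g_M(\hat\mu)^\top f_M$.

**Corollary 4.** *For the pivot $\sqrt n\,\{g_M(\tilde\mu)-g_M(Pf_M)\}/(\hat\sigma\sqrt V)$, the error $\mathbb E\,e(M)$ tends to zero if $H+K=o(\sqrt{nK})$. The error $e(m)$ tends to zero if $(1+\ell(m))\sqrt{K/n}\to0$. Both statements are uniform over distributions and analysts.*

For example, let $X_j=(x_j,y_j)\in\mathbb R^p\times\mathbb R$ have bounded coordinates. Run the LASSO on each of $K$ half-samples, tuned in any way within that half-sample, and let each run report at most $s$ variables. The analyst picks a model $E$ of bounded size from these reports. The target is a population least squares coefficient of $y$ on $x_E$. The estimator is the corresponding entry of

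$$
\Big(\sum_jw_jx_{j,E}x_{j,E}^\top\Big)^{-1}\sum_jw_jx_{j,E}y_j,\qquad w_j=K+1-2\,\#\{k:j\in S_k\}.
$$

Suppose the smallest eigenvalue of $\mathbb E\,x_Ex_E^\top$ and the sandwich variance are bounded below. Since $H\le Ks\log(p+1)$, the usual sandwich standard error multiplied by $\sqrt{K+1}$ gives an asymptotically exact selective interval whenever $s\log(p+1)=o(\sqrt{n/K})$. The linear model may be false, and the LASSO need not select consistently.

## 5. Optimal length after selection

A *problem* consists of a sample space, a distribution $P$ and an analyst whose functions $f_m$ take values in $[-1,1]$. A *procedure* receives the data, the splits, the transcript and the whole function $f_M$, and returns an interval. It may be randomized. It is not given the analyst's algorithms or seed.

Fix $\alpha\in(0,1/2)$. Consider the procedures that cover $\theta_M$ with unconditional probability at least $1-\alpha$ in every problem with $H\le B$. Let $\mathcal L(B)$ be the infimum, over these procedures, of the largest expected length in such problems.

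**Theorem 5.** *Assume (Sp).*

*(a) If $B/K\to\infty$ and $B/\sqrt{nK}\to0$, then*

$$
\mathcal L(B)=(2z_{1-\alpha/2}+o(1))\sqrt{V/n}.
$$

*(b) There are constants $c_1,C_1>0$, depending only on $\alpha$ and $\rho_0$, such that for $K\ge C_1\log n$ and $C_1K\le B\le n$,*

$$
c_1\left(\sqrt{\frac Kn}+\frac Bn\right)\le\mathcal L(B)\le C_1\left(\sqrt{\frac Kn}+\frac Bn\right).
$$

*In both parts the upper bound is attained by an interval centered at $\tilde\theta$.*

By part (a), the odds $\rho_k/(1-\rho_k)$ of successive splits add up, and the size of the answers has no first-order cost in the stated range. By part (b), beyond $B\asymp\sqrt{nK}$ no procedure retains length of order $\sqrt{K/n}$. The proof gives this last conclusion also for targets satisfying (Bd) with $L=4$.

## 6. Conclusion

After $K$ splits, an effective sample of size $n/V$ remains available for inference, even when every observation has been used for selection. This is the amount suggested by the Gaussian approximation of Markovic and Taylor (2016). It is available for arbitrary algorithms up to a sharp entropy threshold, and in the worst case no more is available.

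The results have limits. Targets are bounded, and a query may not look at both sides of its split. The exponent $1/2$ in Theorems 1 and 2, and the dependence on $K$ in Theorem 2, are not claimed to be optimal. For a known selection rule, carving can give shorter intervals. An analyst who reserves $n/V$ observations in advance obtains the same length; (2) applies when nothing was reserved and only the splits were recorded.

---

# Supplement

## A. Proving the differential inequality

### A.1. The post-selection distribution

Fix $m$ and write $\ell=\ell(m)$. Let $\mathbb P_m$ and $\mathbb E_m$ denote conditioning on $M=m$. For a data set $y$ with at least $n_k$ points, let $U_k(y)$ be the average of $s_k$ over its subsamples of size $n_k$. Put $U=\prod_kU_k$.

By (1), under $\mathbb P_m$ the data have density $e^\ell U(X)$ with respect to $P^n$. Given $X$, the splits are **independent**, with laws $\pi_k(S)\propto s_k(X_S)$. Let $d_k=d_k(X)$ be the Kullback–Leibler divergence of $\pi_k$ from the uniform law. Since (1) is at most $e^\ell$, the chain rule gives

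$$
\mathrm{KL}\big(\mathbb P_m(X\in\cdot)\,\|\,P^n\big)+\sum_k\mathbb E_md_k\le\ell.\tag{5}
$$

We use the variational inequality

$$
\mathbb E_QG\le\mathrm{KL}(Q\|Q_0)+\log\mathbb E_{Q_0}e^G.\tag{6}
$$

We also use the following facts from Joag-Dev and Proschan (1983). The membership indicators of a uniform subset of fixed size are negatively associated. Negative association is preserved by independent unions and by increasing functions of disjoint blocks. For negatively associated variables $Y_j$ and nonnegative functions $G_j$, all increasing or all decreasing, $\mathbb E\prod_jG_j(Y_j)\le\prod_j\mathbb EG_j(Y_j)$. In particular, $w_1,\dots,w_n$ are negatively associated before selection.

The next lemma is a version of the level-one inequality; see Impagliazzo, Moore and Russell (2014) for the entropy approach to it.

**Lemma 6.** *Let $S$ be a random subset of $[N]$ of size $n'\le(1-\rho_0/2)N$, whose law has divergence $d$ from uniform. Put $\varepsilon_j=\mathbf 1\{j\notin S\}/(1-n'/N)-1$. Then, for every complex function $G$ of $S$,*

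$$
\sum_j(\mathbb E\varepsilon_j)^2\le Cd,\qquad \sum_j|\operatorname{Cov}(\varepsilon_j,G)|^2\le C(1+d)\operatorname{Var}G,
$$

*where $\operatorname{Cov}(\varepsilon_j,G)=\mathbb E\varepsilon_jG-\mathbb E\varepsilon_j\,\mathbb EG$ and $\operatorname{Var}G=\mathbb E|G-\mathbb EG|^2$.*

*Proof.* Under the uniform law, negative association and Hoeffding's lemma give $\mathbb E e^{\langle a,\varepsilon\rangle}\le e^{C\|a\|^2}$. Apply (6) with $a$ a small multiple of the mean vector of $\varepsilon$ to get the first bound.

For a unit vector $a$, the same sub-Gaussian estimate gives $\mathbb Ee^{c\langle a,\varepsilon\rangle^2}\le2$ under the uniform law. By (6), $\mathbb E\langle a,\varepsilon\rangle^2\le C(1+d)$ under the law of $S$. Apply Cauchy–Schwarz to the covariances of $\langle a,\varepsilon\rangle$ with the real and imaginary parts of $G$, and maximize over $a$. ∎

**Lemma 7.** *Let $|f|\le L$ and $h_j=w_jf(X_j)/\sqrt V$. Let $\chi$ be even and nondecreasing on $[0,\infty)$, with $0\le\chi(x)\le2x^2$. Put $\Xi=\sum_j\{\chi(h_j)-\mathbb E\chi(h_j)\}$. Then $\mathbb Ee^{\lambda\Xi}\le e^{Cn\lambda^2}$ for $|\lambda|\le c$, and*

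$$
\frac1n\mathbb E_m|\Xi|\le C\,\frac{\ell+K}{\sqrt{nK}}.
$$

*Proof.* Write $\chi(h_j)$ as the sum of the two terms $\chi(w_j^{\pm}|f(X_j)|/\sqrt V)$. Given $X$, each is monotone in $w_j$. For each sign, negative association and then independence of the $X_j$ bound the moment generating function of the sum by the product of the individual ones.

The variable $w_j/\sqrt V$ is sub-Gaussian with a constant parameter, so each term is subexponential with a constant parameter. Cauchy–Schwarz over the two signs gives the first claim.

By (6), $\lambda\mathbb E_m|\Xi|\le\ell+\log2+Cn\lambda^2$ for $0<\lambda\le c$. Optimizing gives $\mathbb E_m|\Xi|\le C\{\sqrt{n(1+\ell)}+1+\ell\}$. The second claim follows from $1\le K\le n$. ∎

Write $X_{-j}$ for the data without $X_j$. Define

$$
u_{kj}=\mathbb E_m[\varepsilon_{kj}\mid X]=\frac{U_k(X_{-j})}{U_k(X)}-1,
$$

$$
b_j=\sum_ku_{kj},\qquad q_j=\sum_ku_{kj}^2,\qquad R_j=\prod_k(1+u_{kj})=\frac{U(X_{-j})}{U(X)}.
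$$

Lemma 6 and (5) give

$$
\sum_ju_{kj}^2\le Cd_k,\qquad \sum_j\mathbb E_mq_j\le C\ell.\tag{7}
$$

The quantity in Proposition 3 is

$$
\Delta(m)=\frac{\Gamma(m)+\ell+K}{\sqrt{nK}},\qquad
\Gamma(m)=\sum_j\mathbb E_m\Big[b_j^2+\min\big\{1,\ \mathbb E_m[R_j\mathbf 1\{R_j>4\}\mid X_{-j}]\big\}\Big].
$$

We prove (4) now and (3) in Section B.

### A.2. Proof of (4)

**Step 1: reduction to a first-order term.** This step follows the characteristic function method of Tikhomirov (1980). Let $h_j=w_jf(X_j)/\sqrt V$ and $Z_j=Z-h_j/\sqrt n$. Since $|e^{-iy}-1+iy|\le|y|\min(|y|,2)$,

$$
\Big|e^{itZ}-e^{itZ_j}-\frac{ith_j}{\sqrt n}e^{itZ}\Big|\le\frac{|th_j|}{\sqrt n}\min\Big(\frac{|th_j|}{\sqrt n},2\Big).
$$

Insert this in $\psi'(t)=in^{-1/2}\sum_j\mathbb E_mh_je^{itZ}$. Apply Lemma 7 with $\chi(x)=x^2$ and with $\chi(x)=x^2\min(|tx|/\sqrt n,2)$. Since $\mathbb Eh_j^2=\sigma^2$ and $\mathbb E|h_j|^3\le C$, we obtain

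$$
|\psi'(t)+\sigma^2t\psi(t)|\le\frac1{\sqrt n}\sum_j\big|\mathbb E_mh_je^{itZ_j}\big|+C(1+t^2)\Delta(m).\tag{8}
$$

**Step 2: an exactly unbiased weight.** Put $\tau=t/\sqrt{nV}$ and

$$
G_{kj}=\exp\Big(i\tau\sum_{l\ne j}\varepsilon_{kl}f(X_l)\Big).
$$

Define

$$
\Lambda_j=\mathbb E_m\Big[w_j\prod_kG_{kj}\,\Big|\,X\Big],\qquad F_j=\mathbb E_m\Big[\prod_k(1+\varepsilon_{kj})G_{kj}\,\Big|\,X\Big].
$$

The variable $e^{itZ_j}$ is $\prod_kG_{kj}$ times a function of $X_{-j}$ of modulus one. Therefore

$$
\big|\mathbb E_mh_je^{itZ_j}\big|\le V^{-1/2}\,\mathbb E_m\big|\mathbb E_m[f(X_j)\Lambda_j\mid X_{-j}]\big|.\tag{9}
$$

By conditional independence, $U(X)F_j$ is the product over $k$ of the uniform average of $s_k(X_{S_k})G_{kj}$ over the sets $S_k\not\ni j$. This product does not depend on $X_j$, and it vanishes whenever $U(X)=0$. Since $Pf=0$,

$$
\mathbb E_m[f(X_j)F_j\mid X_{-j}]=0,\qquad |F_j|\le R_j.\tag{10}
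$$

**Step 3: comparing the two weights.** Fix $X$ and $j$, and drop the subscript $j$ for now. With moments taken under $\pi_k$, set

$$
a_k=\mathbb EG_k,\qquad \kappa_k=\operatorname{Cov}(\varepsilon_k,G_k),\qquad v_k=1-|a_k|^2+\frac1K,
$$

$$
\gamma_k=\frac{|\kappa_k|^2}{v_k},\qquad g=\sum_k\gamma_k,\qquad \xi=b^2+q+g.
$$

For $A\subset[K]$, put $R_A=\prod_{k\notin A}(1+u_k)$ and $p_A=\prod_{k\in A}\kappa_k\prod_{k\notin A}a_k$. Independence gives

$$
F=\prod_k\{(1+u_k)a_k+\kappa_k\}=\sum_AR_Ap_A,\qquad \Lambda=(1+b)p_\varnothing+\sum_kp_{\{k\}}.
$$

We have $\sum_A\prod_{k\in A}v_k\prod_{k\notin A}|a_k|^2=(1+1/K)^K\le e$. By Cauchy–Schwarz, for any coefficients $\beta_A$,

$$
\Big|\sum_A\beta_Ap_A\Big|^2\le e\sum_A|\beta_A|^2\prod_{k\in A}\gamma_k.\tag{11}
$$

In particular, $|\Lambda|\le1+|b|+\sqrt{eg}\le C(1+\xi)$.

Suppose first that $\xi\le1/4$. Then all $|u_k|\le1/2$, so $|\log R-b|\le q$. Also $R\le e^b\le2$. It follows that

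$$
|R-1-b|\le C\xi,\qquad |R_{\{k\}}-1|^2\le C\xi,\qquad R_A\le2^{|A|+1}.
$$

By (11),

$$
|F-\Lambda|^2\le C\{\xi^2+\xi g+(e^{4g}-1-4g)\}\le C\xi^2.
$$

If instead $\xi>1/4$, then $|\Lambda|\le C\xi$ and $|F|\mathbf 1\{R\le4\}\le16\xi$. So in both cases

$$
\big|\Lambda-F\,\mathbf 1\{R\le4\}\big|\le C\xi.
$$

Combining this with (10), and also using $|\Lambda|\le C(1+\xi)$, gives

$$
\big|\mathbb E_m[f(X_j)\Lambda_j\mid X_{-j}]\big|\le C\,\mathbb E_m[\xi_j\mid X_{-j}]+C\min\big\{1,\ \mathbb E_m[R_j\mathbf 1\{R_j>4\}\mid X_{-j}]\big\}.\tag{12}
$$

**Step 4: summing over observations.** It remains to bound $\sum_jg_j$. Let

$$
G_k^*=\exp\Big(i\tau\sum_{l=1}^n\varepsilon_{kl}f(X_l)\Big),
$$

which does not depend on $j$. Then $|G_k^*-G_{kj}|\le C|\tau|$, and $\tau^2\le C/K$ because $|t|\le\sqrt n$. Since $\operatorname{Var}G_{kj}=1-|a_{kj}|^2$, it follows that

$$
\operatorname{Var}G_k^*\le Cv_{kj},\qquad |\kappa_{kj}-\operatorname{Cov}(\varepsilon_{kj},G_k^*)|\le C|\tau|.
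$$

Use $v_{kj}\ge1/K$ and Lemma 6, reading $0/0$ as $0$:

$$
\sum_j\gamma_{kj}\le C\,\frac{\sum_j|\operatorname{Cov}(\varepsilon_{kj},G_k^*)|^2}{\operatorname{Var}G_k^*}+CnK\tau^2\le C(1+d_k+t^2).
$$

By (5), $\sum_j\mathbb E_mg_j\le C\{\ell+K(1+t^2)\}$. Together with (7), (9) and (12), this bounds the first term on the right of (8) by

$$
\frac{C\{\Gamma(m)+\ell+K(1+t^2)\}}{\sqrt{nV}}\le C(1+t^2)\Delta(m).
$$

This proves (4). ∎

## B. Bounding the selection error

The bounds (3) follow from the next two lemmas, which complete the proof of Proposition 3.

### B.1. On average over transcripts

**Lemma 8.** $\mathbb E\,\Gamma(M)\le CH$.

*Proof.* Now let the transcript be random. The law $\pi_k$ depends only on $X,M_1,\dots,M_k$, so

$$
u_{kj}=\mathbb E[\varepsilon_{kj}\mid X,M_1,\dots,M_k].
$$

The split $S_k$ is independent of $(X,M_1,\dots,M_{k-1})$. Hence, for each $j$, the $u_{kj}$ are martingale differences in $k$. It follows that

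$$
\mathbb Eb_j=0,\qquad \mathbb Eb_j^2=\mathbb Eq_j,\qquad \mathbb ER_j=1.
$$

We claim that, pointwise,

$$
\sqrt{R_j}\ge1+b_j/2-b_j^2/4-5q_j.
$$

If $q_j\le1/4$, this follows from $\log R_j\ge b_j-q_j$. If $q_j>1/4$, the right side is negative.

Taking expectations gives $\mathbb E(\sqrt{R_j}-1)^2=2-2\mathbb E\sqrt{R_j}\le11\,\mathbb Eq_j$. Moreover, $R_j\mathbf 1\{R_j>4\}\le4(\sqrt{R_j}-1)^2$. So $\mathbb E\Gamma(M)\le45\sum_j\mathbb Eq_j$, and (7) finishes the proof. ∎

### B.2. For every transcript

The martingale argument is unavailable for a fixed transcript. The main difficulty is that selection could suppress a set of values of $X_j$, and the sample would not reveal their absence. We bound the mass of such values by passing to a data set of intermediate size. Leaving out a fixed fraction of the data is also a device of Blanc (2023).

**Lemma 9.** $\Gamma(m)\le CK\ell(m)$.

*Proof.* Since $b_j^2\le Kq_j$, (7) handles the first term of $\Gamma(m)$. For the second, let $X'\sim P$ be independent of everything else. Define

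$$
\delta_k(y,x)=\Big(1-\frac{U_k(y,x)}{U_k(y)}\Big)_+,\qquad \varphi(\delta)=\Big(\delta-\frac1{2K}\Big)_+,
$$

with $\delta_k=0$ if $U_k(y)=0$. On $[0,1]$, the function $\varphi$ is convex and nondecreasing, and $0\le\varphi(\delta)\le\min(1,K\delta^2/2)$.

**Step 1: reduction to a fresh point.** Fix $X_{-j}=y$. We may assume $U(y)>0$, since otherwise $R_j=0$. Then $U(y,x)>0$ for all $x$, and we write $R(x)=U(y)/U(y,x)$. For any set $D$,

$$
\mathbb E_m[R_j\mathbf 1\{X_j\in D\}\mid X_{-j}=y]=\lambda P(D),\qquad \lambda=\frac{U(y)}{\int U(y,x)\,P(dx)}.
$$

Let $\beta=P\{x:R(x)>4\}$. Taking $D=\{R\le4\}$ gives $\lambda(1-\beta)\le4$. Considering $\beta\le1/2$ and $\beta>1/2$ separately, we get $\min(1,\lambda\beta)\le8\beta$.

If $R(x)>4$, then $1-\sum_k\delta_k\le\prod_k(1-\delta_k)<1/4$, and so $\sum_k\varphi(\delta_k)\ge1/4$. Therefore

$$
\min(1,\lambda\beta)\le32\sum_k\mathbb E\,\varphi(\delta_k(y,X')).
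$$

By (5), it suffices to prove for each $k$ that

$$
\frac1n\sum_j\mathbb E_m\varphi(\delta_k(X_{-j},X'))\le\frac Cn\big(\ell+K\,\mathbb E_md_k\big).\tag{13}
$$

**Step 2: passing to a smaller data set.** Let $r=\lfloor(n+n_k)/2\rfloor$. Then

$$
n_k\le r\le n-1,\qquad n-r\ge\rho_0n/2,\qquad n_k/(r+1)\le1-\rho_0/2.
$$

Let $y$ have $n-1$ points, and let $\operatorname{av}$ denote the uniform average over its subsets $y_A$ of size $r$. Then

$$
U_k(y)=\operatorname{av}U_k(y_A),\qquad U_k(y)-U_k(y,x)=\frac{r+1}n\operatorname{av}\{U_k(y_A)-U_k(y_A,x)\}.
$$

The second identity holds because a subsample contains $x$ with probability $n_k/n$ on the left and $n_k/(r+1)$ on the right. Taking positive parts and applying Jensen's inequality gives

$$
U_k(y)\,\varphi(\delta_k(y,x))\le\operatorname{av}\{U_k(y_A)\,\varphi(\delta_k(y_A,x))\}.
$$

From now on, let $A$ be obtained by adding $r-n_k$ uniformly chosen indices to $S_k$. Under $\mathbb P_m$ and given $X$, the law of $A$ is proportional to $U_k(X_A)$. Take $y=X_{-j}$ in the last display, divide by $U_k(X)$ and average over $j$:

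$$
\frac1n\sum_j(1+u_{kj})\,\varphi(\delta_k(X_{-j},x))\le\mathbb E_m[\varphi(\delta_k(X_A,x))\mid X].
$$

For $u\ge-1$ we have $1\le2(1+u)+4u^2$. By (7), the left side of (13) is therefore at most

$$
2\,\mathbb E_m\varphi(\delta_k(X_A,X'))+C\,\mathbb E_md_k/n.\tag{14}
$$

**Step 3: replacing the fresh point by a data point.** Let $J$ be uniform on $[n]\setminus A$. By data processing and (5), the law of $(X,A)$ has divergence at most $\ell$ from the product of $P^n$ and the uniform law. The chain rule, and superadditivity of divergence from a product measure, give

$$
\mathbb E_m\,\mathrm{KL}\big(\mathbb P_m(X_J\in\cdot\mid A,X_A)\,\|\,P\big)\le\frac{\ell}{n-r}.
$$

For $0\le h\le1$ and any law $Q$,

$$
Ph\le2Qh+2\int(\sqrt{dP}-\sqrt{dQ})^2\le2Qh+2\,\mathrm{KL}(Q\|P).
$$

Apply this given $(A,X_A)$ with $h=\varphi(\delta_k(X_A,\cdot))$:

$$
\mathbb E_m\varphi(\delta_k(X_A,X'))\le K\,\mathbb E_m\delta_k(X_A,X_J)^2+C\ell/n.\tag{15}
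$$

**Step 4: applying Lemma 6.** Let $A'=A\cup\{J\}$. Given $(X,A')$, the split $S_k$ has law proportional to $s_k(X_S)$ on the subsets of $A'$ of size $n_k$. Let $d'$ be the divergence of this law from uniform. By the chain rule, $\mathbb E_m[d'\mid X]\le d_k$.

For $j\in A'$, put $u_j'=U_k(X_{A'\setminus j})/U_k(X_{A'})-1$. Lemma 6 gives $\sum_{j\in A'}(u_j')^2\le Cd'$. Given $(X,A')$, the probability that $J=j$ is $(1+u_j')/(r+1)\le C/n$. Also,

$$
\delta_k(X_A,X_J)=\Big(1-\frac1{1+u_J'}\Big)_+\le|u_J'|.
$$

Hence $\mathbb E_m\delta_k(X_A,X_J)^2\le C\,\mathbb E_md_k/n$. With (14) and (15), this proves (13). ∎

## C. Proofs of Section 4

**Proofs of Theorems 1 and 2.** By (3) and Jensen's inequality, it suffices to show that $e(m)\le C\sqrt\Delta$, where $\Delta=\Delta(m)$. We may assume $\Delta\le1/4$.

Apply (4) to $f=(f_m-\theta_m)/\sigma_m$. For $0\le t\le\sqrt n$,

$$
|\psi(t)-e^{-t^2/2}|\le C\Delta\int_0^te^{(s^2-t^2)/2}(1+s^2)\,ds=C\Delta t.
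$$

Use Esseen's smoothing inequality with cutoff $\Delta^{-1/2}\le n^{1/4}$. It gives

$$
\sup_x|\mathbb P_m(Z\le x)-\Phi(x)|\le C\sqrt\Delta.
$$

Hoeffding's lemma and (6), applied to the sample means of $f$ and $f^2$, give

$$
\mathbb E_m|\hat\sigma^2/\sigma_m^2-1|\le C\sqrt{(1+\ell)/n}\le C\Delta.
$$

So $|\hat\sigma/\sigma_m-1|\le\sqrt\Delta$ outside an event of conditional probability at most $C\sqrt\Delta$. Since $T=Z\sigma_m/\hat\sigma$ and $\sup_x|\Phi(x(1\pm\eta))-\Phi(x)|\le C\eta$ for $\eta\le1/2$, the claim follows. ∎

We also record a tail bound that needs no lower bound on $\sigma$. For $|t|\le1$, (4) gives $|1-\psi(t)|\le C(1+\Delta)|t|$. Hence, for $x\ge2$,

$$
\mathbb P_m(|Z|>x)\le\frac x2\int_{-2/x}^{2/x}(1-\operatorname{Re}\psi(t))\,dt\le\frac{C(1+\Delta(m))}x.\tag{16}
$$

**Proof of Corollary 4.** Consider any sequence of distributions, analysts and transcripts with $\Delta(m)\to0$. Then $V/n\to0$.

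By (16), applied to each coordinate, $\tilde\mu-Pf_m=O_{\mathbb P_m}(\sqrt{V/n})$. The Taylor remainder of $g_m$ is therefore $O_{\mathbb P_m}(V/n)=o_{\mathbb P_m}(\sqrt{V/n})$. The standardized linear term is asymptotically standard Gaussian by the preceding proof. Hoeffding's lemma and (6) show that $\hat\mu$ and the empirical covariance of $f_m$ are consistent under $\mathbb P_m$, and hence so is $\hat\sigma$.

Thus $e(m)\to0$ uniformly as $\Delta(m)\to0$. Now apply (3), with Markov's inequality for the first statement. ∎

## D. Proofs of Section 5

In this section constants may also depend on $\alpha$. Write $z=z_{1-\alpha/2}$.

### D.1. Upper bounds

Apply Proposition 3 to $f=f_m-\theta_m$, for which $L=2$ and $\sigma\le1$. Average (16) over $M$ and use (3). With probability at least $1-\alpha$,

$$
|\tilde\theta-\theta_M|\le C\sqrt{\frac Vn}\Big(1+\frac{B+K}{\sqrt{nK}}\Big)\le C'\Big(\sqrt{\frac Kn}+\frac Bn\Big).
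$$

This is the upper bound in (b).

For (a), integrating (4) gives $|\psi(t)-e^{-\sigma^2t^2/2}|\le C\Delta(m)(|t|+|t|^3)$. Fix $\eta>0$. By the continuity theorem and compactness of the range of $\sigma$, there is $\eta'>0$ such that $\mathbb P_m(|Z|\le z+\eta)\ge1-\alpha+\eta'$ whenever $\Delta(m)$ is small enough. Since $\mathbb E\Delta(M)\to0$ uniformly, the interval $\tilde\theta\pm(z+\eta)\sqrt{V/n}$ is valid for large $n$.

### D.2. Hiding the target outside the sample

Both lower bounds use the masking device of Hardt and Ullman (2014). The sample space is $[N]\times\{\pm1\}$. Draw $\zeta\in\{\pm1\}^N$ uniformly, and let $P$ be uniform on the points $(x,\zeta_x)$. We call the first coordinate $x_j$ of $X_j$ its *position*.

The queries will use positions only. From the transcript and the seed, the analyst builds a vector $\eta\in\{\pm1\}^N$ and chooses $f(x,y)=y\zeta_x\eta_x$. Then

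$$
Pf=\frac1N\sum_x\eta_x,\qquad f(X_j)=\eta_{x_j}.
$$

The function $f$ is described by the vector $(\zeta_x\eta_x)_x$. This vector is uniform and independent of the positions, the splits, $M$ and $\eta$. The input of a procedure can therefore be generated from the positions, the splits, $M$, the values $\eta_{x_j}$ and independent noise.

Coverage and length guarantees are preserved by averaging over $\zeta$. We may assume that all intervals lie in $[-1,1]$.

### D.3. The cost of the splits

For small $|\theta|$, let $Q_\theta$ be the following model. Draw the splits as usual. Given the splits, observe independent signs $Y_j$ with means $\theta w_j/V$.

**Lemma 10.** *There are $c,C>0$ with the following property. For every $\epsilon>0$, there is a randomized interval for $\theta$ in the model $Q_\theta$ with coverage at least $1-\alpha-\epsilon$ and expected length at most $\mathcal L(B)+\epsilon$, for all $|\theta|\le c$ such that $C(K+n\theta^2)\le B$.*

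*Proof.* Put $\beta_k=-\theta K/\{V(1-\rho_k)\}$. Then $|\beta_k|\le C|\theta|$. Choose $c$ so that $|\theta|$ and all $|\theta+\beta_k|$ are at most $1/2$.

*The analyst.* The seed contains the following independent objects:

- labels $k(x)$, $x\in[N]$, uniform on $[K]$;
- for each $k$, sign vectors $\eta^{k,1},\eta^{k,2},\dots\in\{\pm1\}^N$ with i.i.d. entries of mean $\theta$;
- for each $k$, the arrival times $t_{k,1}<t_{k,2}<\cdots$ of a unit-rate Poisson process;
- offsets $O_k$, uniform on $[N]$.

Query $k$ finds the set $D_k$ of positions with label $k$ in its subsample. It computes

$$
J_k=\arg\min_l\frac{t_{k,l}}{r_k(\eta^{k,l})},\qquad r_k(\eta)=\prod_{x\in D_k}\frac{1+(\theta+\beta_k)\eta_x}{1+\theta\eta_x},
$$

and reports $M_k=J_k+O_k$. The analyst sets $\eta_x=\eta_x^{k,J_k}$ with $k=k(x)$.

*Entropy.* The choice of $J_k$ is the Poisson functional representation of Li and El Gamal (2018). We recall the short argument for the two properties we need; compare Li and Anantharam (2021).

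Fix $D_k$, and let $\nu$ be the law of one candidate vector. The points $(t_{k,l}/r_k(\eta^{k,l}),\eta^{k,l})$ form a Poisson process with intensity $dt\otimes r_k\,d\nu$. So the selected vector has law $r_k\,d\nu$. It is independent of the minimal ratio $t_*$, which is standard exponential. Given these two, the expected number of earlier arrivals is at most $t_*r_k(\eta^{k,J_k})$. Hence

$$
\mathbb E[J_k\mid D_k]\le1+\int r_k^2\,d\nu=1+\Big(1+\frac{\beta_k^2}{1-\theta^2}\Big)^{|D_k|}.
$$

The size $|D_k|$ is stochastically at most $\mathrm{Bin}(n,1/K)$, so $\mathbb EJ_k\le1+e^{Cn\theta^2/K}$. A positive integer variable $J$ has entropy at most $1+\log\mathbb EJ$. Therefore $H\le C(K+n\theta^2)$.

*What the procedure sees.* Let $N\to\infty$ with $n$ and $K$ fixed. The following statements hold uniformly for $|\theta|\le c$.

The positions are distinct with probability tending to one. Given distinct positions and the splits, the signs $\eta_{x_j}$ are independent, with means

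$$
\theta+\frac1K\sum_k\beta_k\mathbf 1\{j\in S_k\}=\frac{\theta w_j}V.
$$

The remaining $\eta_x$ are i.i.d. with mean $\theta$, so $Pf\to\theta$ in probability. Replacing each $M_k$ by $O_k$ changes the joint law of the input and the target by at most $\sum_k\mathbb EJ_k/N\to0$ in total variation.

Up to vanishing error, the input of a procedure can thus be simulated from one draw of $Q_\theta$ without knowing $\theta$. Apply a nearly minimax procedure to the simulated input for large $N$, and enlarge its interval slightly. ∎

**The term $\sqrt{K/n}$ in (b).** Let $\theta_1=c'\sqrt{V/n}$ for a small constant $c'<(1-2\alpha)/2$. Lemma 10 applies to $0$ and $\theta_1$ when $C_1$ is large. Since

$$
\mathrm{KL}(Q_{\theta_1}\|Q_0)\le\sum_j\mathbb E(\theta_1w_j/V)^2=c'^2,
$$

the two laws are within $c'$ in total variation. Under $Q_0$, the interval therefore contains both $0$ and $\theta_1$ with probability at least $1-2\alpha-2\epsilon-c'$. Letting $\epsilon\to0$ gives $\mathcal L(B)\ge c\sqrt{K/n}$.

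**The exact constant in (a).** The hypotheses imply $K=o(n)$. Fix $A>0$ and take $\theta=h\sqrt{V/n}$ with $|h|\le A$. Since $B/K\to\infty$, Lemma 10 applies for large $n$. Use it with $\epsilon=1/n$, and let $I$ be the resulting interval for $h$.

The likelihood ratio with respect to $Q_0$ is

$$
L_h=\prod_j\Big(1+\frac{hw_jY_j}{\sqrt{nV}}\Big).
$$

We have $\max_j|w_j|/\sqrt{nV}\le C\sqrt{K/n}\to0$. Lemma 7 with $f\equiv1$ gives $\sum_jw_j^2/(nV)\to1$ in probability. Thus, under $Q_0$,

$$
\log L_h=hG_n-h^2/2+o_{\mathbb P}(1),\qquad G_n=\frac{\sum_jw_jY_j}{\sqrt{nV}}\Rightarrow\mathcal N(0,1).
$$

The second moments of $L_h$ and $e^{hG_n}$ are at most $\mathbb E\exp\{2A^2\sum_jw_j^2/(nV)\}$, which is bounded for large $n$ by Lemma 7. It follows that

$$
\mathbb E_{Q_0}\int_{-A}^A|L_h-e^{hG_n-h^2/2}|\,dh\to0.
$$

We finish with the classical Bayes argument for the length of an interval. Let $\phi=\Phi'$ and $\lambda=\phi(z)$. Pointwise,

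$$
\int_{-A}^AL_h\big(\mathbf 1\{h\in I\}-\lambda|I|\big)\,dh\le\int_{-A}^A\Big(L_u-\lambda\int_{-A}^AL_h\,dh\Big)_+du.
$$

Take expectations under $Q_0$, divide by $2A$ and let $n\to\infty$. By uniform integrability,

$$
1-\alpha-\lambda\liminf\frac{\mathcal L(B)}{\sqrt{V/n}}\le\frac1{2A}\int_{-A}^A\int_{\mathbb R}\Big(\phi(y-u)-\lambda\int_{-A}^A\phi(y-h)\,dh\Big)_+dy\,du.
$$

As $A\to\infty$, dominated convergence shows that the right side tends to

$$
\int_{\mathbb R}(\phi-\lambda)_+=1-\alpha-2z\lambda.
$$

The lower limit is therefore at least $2z$, which proves (a).

### D.4. The cost of the answers

Take $N=n$ and an integer $a\le n$. Query $k$ reports the positions in $[a]$ that occur in its subsample and have not been reported before.

Let $\tau_x$ be the step at which $x\in[a]$ is reported, with $\tau_x=0$ if it never is. If $\tau_x=k\ge1$, some observation at position $x$ avoided the first $k-1$ subsamples. A union bound gives $\mathbb P(\tau_x=k)\le(1-\rho_0)^{k-1}$, so $\mathbb E\tau_x\le\rho_0^{-2}$. The $\tau_x$ determine the transcript, and therefore

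$$
H\le C_2a,\qquad C_2=1+\log(1+\rho_0^{-2}).
$$

Choose $a=\lfloor B/C_2\rfloor$.

Consider two analysts who ask these same queries. The first sets $\eta\equiv1$, so its target is $1$. The second sets $\eta_x=-1$ on the set $D$ of unreported positions in $[a]$, and $\eta_x=1$ elsewhere. Its target is $1-2|D|/n$.

With probability at least $1-n(1-\rho_0)^K$, every observation lies in some subsample. In that case $\eta_{x_j}=1$ for all $j$, for both analysts. By Section D.2, the two problems can be coupled so that the procedure returns the same interval on this event.

The set $D$ contains every position in $[a]$ that is absent from the data. The number of such positions has mean at least $a/4$. Its variance is at most $a$, since the absence indicators are negatively correlated. By Chebyshev's inequality, $|D|\ge a/8$ with probability at least $1-64/a$.

The interval thus contains two points at distance at least $a/(4n)$, with probability at least

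$$
1-2\alpha-n(1-\rho_0)^K-64/a.
$$

For large $C_1$ this is at least $(1-2\alpha)/2$. Hence $\mathcal L(B)\ge cB/n$, which completes the proof of (b).

Finally, append an independent fair sign $\omega$ to each observation and replace $f$ by $(f+\omega)/2$. This halves the separation of the targets and makes $\sigma_m\ge1/2$. So the bound $cB/n$ also holds for targets satisfying (Bd) with $L=4$. ∎
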